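\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{convention}[lemma]{Convention}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand\bK{\mathbb K}
\newcommand\bT{\mathbb T}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cJ{\mathcal J}
\newcommand\cP{\mathcal P}
\newcommand\fg{\mathfrak g}
\newcommand\fgl{\mathfrak{gl}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\one{\mathbf 1}
\newcommand\ol{\overline}
\DeclareMathOperator{\End}{End}
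\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\title{A direct proof of universality for the representation categories of Mackey Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chirvasitu and Penkov showed that the category $\bT_\alpha$ of tensor
representations of the Mackey Lie algebra $\fgl^M(V_*,V)$, where
$\dim V=\alpha$, is universal among tensor categories with a pairing
$A\otimes B\to\one$ and a transfinite filtration of $A$. We give a short,
self-contained proof that treats all infinite cardinals $\alpha$ at once.
It replaces Koszulity and the computation of quadratic relations by a
density lemma and a descending chain condition. The simple objects of
$\bT_\alpha$ and their injective hulls are obtained along the way.
\end{abstract}

\section*{Introduction}

The mixed tensor powers of the two natural representations of
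$\fsl(\infty)$ generate a nonsemisimple tensor category
$\bT_{\fsl(\infty)}$, whose structure was determined in \cite{PSt,DPS}.
Sam and Snowden \cite{SS1} described it by means of walled Brauer diagrams.
They also showed that a left exact tensor functor out of it amounts to two
objects $A$, $B$ and a pairing $A\otimes B\to\one$.

Over the Mackey Lie algebra $\fgl^M(V_*,V)$ of Penkov and Serganova
\cite{PSe}, the full dual $V^*$ is filtered by the cardinality of
supports. This suggests that the category $\bT_\alpha$ generated by $V$ and
$V^*$, with $\alpha=\dim V$, should classify pairings in which $A$ is
filtered. For $\alpha=\aleph_0$ this was conjectured in \cite{Chi} and
proved in \cite{CP1}. The general case is the main result of Chirvasitu and
Penkov's paper \cite[Theorem 5.2]{CP2}, and is Theorem~\ref{th.univ} below.
Variants in which both $A$ and $B$ carry finite filtrations were later
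obtained in \cite{CP3,PT}, building on \cite{CP2}.

The proof in \cite{CP2} has several stages. The simple objects are
classified using \cite{PSt,PSe,Chi}, and the injectives are found through
the theory of ordered Grothendieck categories. A vanishing theorem for
Ext-groups then gives Koszulity. For finite filtrations it follows that the
algebra of morphisms between injectives is quadratic, and its relations are
computed case by case. Finally, a direct limit reduces transfinite
filtrations to finite ones.

Our purpose is to reach the theorem directly. Let $X$ be a finite direct sum
of tensor products of $V$, $V^*$ and the quotients of $V^*$ by the terms of
its filtration. Call a map between two such modules \emph{diagrammatic} if
it is built from permutations, contractions and quotient maps. We prove in
Theorem~\ref{th.key} that
\begin{quote}\itshape
every submodule of $X$ is the kernel of a diagrammatic map, and every
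morphism from a submodule of $X$ to another such module is the restriction
of a diagrammatic map.
\end{quote}
This says at once that the modules $X$ are injective, that there are enough
of them, and that all morphisms between them make sense in any tensor
category with a pairing and a filtration. Universality is a formal
consequence. Both assertions are proved by taking a minimal counterexample,
which is possible for every $\alpha$ because kernels of diagrammatic maps
satisfy the descending chain condition. The only substantial use of the Lie
algebra is in Lemmas~\ref{le.rank} and~\ref{le.dense}, where we multiply
operators that act with rank one on a given finite-dimensional space.

Several ideas are borrowed. Working with a basis of diagrams is the method
of \cite{SS1}. Our diagrams combine the downwards walled Brauer diagrams
used there with the weighted bijections that Yu \cite{Yu} uses for finite
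flags without a pairing. Deducing injectivity from the semisimplicity of
certain joint kernels is the idea behind \cite[\S2.1]{CP1} and
\cite[Proposition 2.5]{CP2}. Lemma~\ref{le.rank} is a variant of
\cite[Lemmas 4.6 and 4.7]{CP2}, with the same transfinite choice of
disjoint supports, and Lemma~\ref{le.dcc} is an argument in the style of
Dickson's lemma, as in \cite{SS2}. No result of these papers is assumed. We
use only the semisimplicity of group algebras, the coherence theorem for
symmetric monoidal categories, and the elementary properties of injective
resolutions. We do not reprove the Koszulity theorem or the multiplicity
formulas of \cite{CP2}.

The proof occupies Sections~\ref{se.diag}--\ref{se.univ}.
Section~\ref{se.compl} is a supplement on the formulation of the theorem.
In particular, the extension of the universal functor to infinite direct
sums is stated in \cite{CP2} for $\ol\bT_{\aleph_t}$, with $t$ an integer.
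We show that it can fail for every $\alpha\ge\aleph_\omega$, and we give a
version that is valid for all $\alpha$.

\section{Background}\label{se.back}

The ground field $\bK$ is algebraically closed of characteristic zero, and
all functors are $\bK$-linear. Fix an ordinal $a$, put $\alpha=\aleph_a$,
and let $V$ be a vector space with a basis $\{v_j\}_{j\in\Sigma}$ of
cardinality $\alpha$. Supports of elements of $V$ and of
$V^*=\Hom_\bK(V,\bK)$ are taken with respect to this basis, and
$V_*\subset V^*$ is the space of functionals of finite support.

The \emph{Mackey Lie algebra} $\fg=\fgl^M(V_*,V)$ consists of the
endomorphisms of $V$ whose matrices have finitely many nonzero entries in
each row and each column. It acts on $V^*$ by $(gf)(v)=-f(gv)$, so
evaluation $\mathbf p:V^*\otimes V\to\bK$ is a morphism. Modules are always
$\fg$-modules, and $U$ is the enveloping algebra of $\fg$.

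For an ordinal $s\le a+1$, let $W_s\subseteq V^*$ be the submodule of
functionals whose support has cardinality less than $\aleph_s$; it is
denoted $V^*_{\aleph_s}$ in \cite{CP2}. We put $W_{-1}=0$ and regard $0$ as
the successor of $-1$. Thus
\begin{equation}\label{eq.filt}
0=W_{-1}\subset W_0=V_*\subset W_1\subset\cdots\subset W_a\subset W_{a+1}=V^*.
\end{equation}
Each $W_{s+1}/W_s$ is infinite dimensional, and $W_s=\bigcup_{r<s}W_r$ when
$s$ is a limit ordinal.

The category $\bT_\alpha$ is the full category of modules isomorphic to
subquotients of finite direct sums of the modules
$(V^*)^{\otimes n}\otimes V^{\otimes m}$. The category $\ol\bT_\alpha$
consists of the modules that are sums of submodules belonging to
$\bT_\alpha$. Both are closed under subquotients and tensor products.

\section{Diagrams}\label{se.diag}

A \emph{letter} is either an index $s$ with $-1\le s\le a$ or an extra
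symbol $\circ$. The indices have their usual order, and $\circ$ is
comparable only with itself. Set
\[
X_s=V^*/W_s,\qquad L_s=W_{s+1}/W_s,\qquad X_\circ=L_\circ=V .
\]
For a \emph{word} $w=(w_1,\dots,w_r)$, $r\ge0$, put
$X_w=X_{w_1}\otimes\cdots\otimes X_{w_r}$. A \emph{contraction} of $X_w$
applies $\mathbf p$ to one factor $X_{-1}=V^*$ and one factor $X_\circ=V$.
We define
\[
L_w=\{x\in L_{w_1}\otimes\cdots\otimes L_{w_r}\mid
\text{all contractions of $x$ vanish}\}\subseteq X_w .
\]
The group $S_w$ of letter-preserving permutations of $\{1,\dots,r\}$ acts on
$X_w$ and on $L_w$.

\begin{definition}
A \emph{diagram} $u\to w$ consists of an injection $\iota$ from the
positions of $w$ to the positions of $u$, with $u_{\iota(i)}\le w_i$ for
all $i$, and a partition of the remaining positions of $u$ into pairs, each
carrying the letters $-1$ and $\circ$. The associated morphism $X_u\to X_w$
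contracts each pair and sends the factor in position $\iota(i)$ to position
$i$ by the quotient map.
\end{definition}

Diagrams are composed by composing the injections and collecting the pairs,
and are tensored by juxtaposition. These operations agree with those on the
associated morphisms.

\begin{lemma}\label{le.indep}
The morphisms associated with the diagrams $u\to w$ are linearly independent.
\end{lemma}

\begin{proof}
Fix a diagram $d$. Choose $x=x_1\otimes\cdots\otimes x_l\in X_u$ with
distinct basis vectors of $V$ in the positions marked $\circ$, and with
functionals that are linearly independent modulo $W_a$ in the other
positions. By changing finitely many coordinates of the functionals, we
arrange that $x_i(x_j)$ is $1$ if $\{i,j\}$ is a pair of $d$ and $0$
otherwise. All diagrams $u\to w$ have the same number of pairs, so those
whose pairs differ from the pairs of $d$ kill $x$. The others have distinct
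injections $\iota$, and send $x$ to the linearly independent tensors
$\bigotimes_i x_{\iota(i)}$. Hence $d$ occurs in no linear relation.
\end{proof}

Let $\cP\subset\bT_\alpha$ be the full subcategory of finite direct sums of
modules $X_w$. A morphism in $\cP$ is \emph{diagrammatic} if its matrix
entries are linear combinations of diagrams. We use the same term for the
restriction of such a morphism to a submodule. A submodule of $X\in\cP$ is
\emph{closed} if it is the kernel of a diagrammatic morphism $X\to Y$ with
$Y\in\cP$.

\begin{lemma}\label{le.dcc}
The closed submodules of any $X\in\cP$ satisfy the descending chain condition.
\end{lemma}

\begin{proof}
Suppose that $N_1\supsetneq N_2\supsetneq\cdots$ are closed. Choose
diagrammatic maps $d_k:X\to X_{w^k}$ that vanish on $N_{k+1}$ but not on
$N_k$. Since $d_k\ne0$, the words $w^k$ have bounded length. Every sequence
in a well-ordered set has a nondecreasing subsequence. So, after passing to
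a subsequence, the $w^k$ have equal length and are nondecreasing in each
position. For $j<k$ we then have quotient maps
$\pi_{kj}:X_{w^j}\to X_{w^k}$.

Record each diagram occurring in $d_k$ by its source summand, its injection
and its pairs, forgetting the letters of its target. This turns all the
$d_k$ into vectors of one finite-dimensional space, and $\pi_{kj}d_j$ gives
the same vector as $d_j$. Hence $d_k=\sum_{j<k}c_j\pi_{kj}d_j$ for some $k$
and some scalars $c_j$. The right-hand side vanishes on $N_k$, a
contradiction.
\end{proof}

Finite intersections of closed submodules are closed. Therefore every
submodule $N\subseteq X$ lies in a smallest closed submodule, its
\emph{closure} $\ol N$. If $d:X\to Y$ is diagrammatic and $dN\ne0$, then
\begin{equation}\label{eq.drop}
\ol{N\cap\ker d}\subseteq\ol N\cap\ker d\subsetneq\ol N .
\end{equation}
The next lemma supplies the maps $d$ to which we apply this observation.

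\begin{lemma}\label{le.reach}
If $N$ is a nonzero finitely generated submodule of $X\in\cP$, there are a
word $u$ and a diagrammatic map $d:X\to X_u$ with $0\ne dN\subseteq L_u$.
\end{lemma}

\begin{proof}
After projecting to a summand we may assume that $X=X_w$. Single out a
factor $X_s$ with $s\ne\circ$, and write $X_w=X'\otimes X_s\otimes X''$.
Take the least $t$ with $N\subseteq X'\otimes(W_t/W_s)\otimes X''$. As $N$
is nonzero and finitely generated, $t=r+1$ for some $r\ge s$. The quotient
map $X_s\to X_r$ then sends $N$ onto a nonzero submodule of
$X'\otimes L_r\otimes X''$. Treating the factors one after another, we obtain
a nonzero image inside a tensor product of modules $L_c$. Now apply
contractions for as long as some contraction has nonzero image.
\end{proof}

\section{The category $\bT_\alpha$}\label{se.cat}

\subsection{Semisimple objects}

The goal of this subsection is the following form of Schur--Weyl duality
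for traceless tensors.

\begin{proposition}\label{pr.ss}
For all words $u$ and $w$, the module $L_u$ is semisimple and every morphism
$L_u\to X_w$ is diagrammatic.
\end{proposition}

Two lemmas prepare the proof. Give $M=V\oplus V^*$ the symmetric bilinear
form that extends $\mathbf p$ and makes $V$ and $V^*$ isotropic. For each
letter $c$ the module $X_c$ is a quotient of $M$. We accordingly represent
its elements by elements of $M$, and view functionals on $X_c$ as
functionals on $M$. The submodule $L_c$ is the image of $M_c$, where
$M_\circ=V$ and $M_s=W_{s+1}$.

\begin{lemma}\label{le.rank}
Let $c$ be a letter, $\lambda$ a linear functional on $X_c$, and $E\subset M$
a finite-dimensional subspace. If $z\in M_c$ is orthogonal to $E$, there is
$g\in\fg$ with $gy=\lambda(y)z$ for all $y\in E$.
\end{lemma}

\begin{proof}
We may enlarge $E$ to the sum of its projections $E_1\subset V$ and
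$E_2\subset V^*$. If $c=\circ$, choose $\mu\in V_*$ that agrees with
$\lambda$ on $E_1$, and put $gv=\mu(v)z$. Then $gf=-f(z)\mu=0$ for
$f\in E_2$, as required.

Now let $c=s$. Say that $b\in V$ \emph{represents} $\lambda$ if
$f(b)=\lambda(f)$ for all $f\in E_2$. Such a vector exists because $E_2$ is
finite dimensional. If $s\ge0$, its support can be chosen to avoid any given
set $S$ of cardinality less than $\aleph_s$. Indeed, any $f\in E_2$ that
kills all $v_j$ with $j\notin S$ lies in $W_s\subseteq\ker\lambda$.

Let $J\subset\Sigma$ be a finite set containing the supports of all vectors
of $E_1$, and also $\supp z$ if $s=-1$. Choose $b$ representing $\lambda$ and
put $b_j=b$ for $j\in J$. If $s\ge0$, well-order $\supp z\setminus J$ so that
its proper initial segments have cardinality less than $\aleph_s$. For $j$ in
this set, choose recursively vectors $b_j$ that represent $\lambda$ and have
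pairwise disjoint supports. Define $gv_j=-z(v_j)b_j$ for $j\in\supp z$, and
$gv_j=0$ otherwise. The rows and columns of $g$ are finite. We have
$gf=\lambda(f)z$ for $f\in E_2$, and $gv=-z(v)b=0$ for $v\in E_1$.
\end{proof}

For $\lambda\in X_c^*$, $z\in M_c$ and $y\in M$, the definitions show that
\begin{equation}\label{eq.tri}
\text{$\lambda(y)z$ vanishes in $X_{c'}$ unless $c'\le c$;}\qquad
\text{if $y\in M_{c'}$, it vanishes there unless $c'=c$.}
\end{equation}

\begin{lemma}\label{le.dense}
Let $\varphi:X_w\to L_w$ be an $S_w$-equivariant linear map and
$Y\subset X_w$ a finite set. Then some $\theta\in U$ agrees with $\varphi$ on
$Y$. If some letter occurs more often in $w$ than in the word $u$, then
$\theta$ can also be chosen to kill any given $y'\in L_u$.
\end{lemma}

\begin{proof}
Let $r$ be the length of $w$. On the span of $S_wY$, the map $\varphi$ is a
finite sum of maps $y\mapsto\lambda(y)x$, where $x\in L_w$ and
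$\lambda=\lambda_1\otimes\cdots\otimes\lambda_r$ with
$\lambda_i\in X_{w_i}^*$. By averaging and linearity we may therefore assume
that
\[
\varphi(y)=\sum_{\sigma\in S_w}\lambda(\sigma^{-1}y)\,\sigma x .
\]
Write $x=\sum_p x_1^p\otimes\cdots\otimes x_r^p$ with $x_i^p\in M_{w_i}$.
Expand $y'$ in the same way, with factors in the $M_{u_i}$, and write the
elements of $Y$ as sums of pure tensors. Let $E\subset M$ be the span of all
the factors that occur.

Since each $L_c$ is infinite dimensional, we can successively choose
$z_i\in M_{w_i}$, $1\le i\le r$, so that $z_i$ is killed by all the
$\lambda_j$, is orthogonal to $E+\sum_{j<i}\bK z_j$, and has its image in
$X_{w_i}$ outside the image of that space. Put
$z=z_1\otimes\cdots\otimes z_r\in L_w$. We first realize $\varphi$ with $z$
in place of $x$, and then move $z$ to $x$.

\medskip\noindent\textbf{Step 1.}
By Lemma~\ref{le.rank} there are $g_i\in\fg$ acting on $E+\sum_j\bK z_j$ as
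$y\mapsto\lambda_i(y)z_i$. They kill every $z_j$. Hence
$\theta_1=g_1\cdots g_r$ sends a tensor $y_1\otimes\cdots\otimes y_l$ with
factors in $E$ to a sum over the injections
$\sigma:\{1,\dots,r\}\to\{1,\dots,l\}$. The term indexed by $\sigma$ is
obtained by replacing each $y_{\sigma(i)}$ with $\lambda_i(y_{\sigma(i)})z_i$.

In $X_w$, by \eqref{eq.tri}, this term vanishes unless
$w_{\sigma(i)}\le w_i$ for all $i$. Following the cycles of $\sigma$, we see
that this forces $\sigma\in S_w$. Thus
\[
\theta_1y=\sum_{\sigma\in S_w}\lambda(\sigma^{-1}y)\,\sigma z
\qquad(y\in Y).
\]
For $y'$, the term vanishes unless $u_{\sigma(i)}=w_i$ for all $i$. The
hypothesis on $u$ rules this out, so $\theta_1y'=0$.

\medskip\noindent\textbf{Step 2.}
It remains to show that $x=\theta_2z$ for some $\theta_2\in U$. Since $U$
commutes with $S_w$, we can then take $\theta=\theta_2\theta_1$.

Order the factors so that $w_i=\circ$ exactly when $i>n$. Choose
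$\mu_i\in X_{w_i}^*$ that vanish on $E$ and satisfy $\mu_i(z_j)=\delta_{ij}$
whenever $w_j=w_i$. For $i>n$ we may take $\mu_i\in V_*$. Fix $p$. For each
$i\le n$, apply Lemma~\ref{le.rank} to the functional $\mu_i$, the vector
$x_i^p$, and the span of $z_1,\dots,z_r,x_1^p,\dots,x_n^p$. By
\eqref{eq.tri}, the resulting operator sends $z_i$ to $x_i^p$ in position $i$,
and kills $z_j$ and (for $j\le n$) $x_j^p$ in every other position $j$.
Applying these operators in turn gives
\[
t^p=x_1^p\otimes\cdots\otimes x_n^p\otimes z_{n+1}\otimes\cdots\otimes z_r\in Uz .
\]
For $k>n$, let $h_k^p\in\fg$ be the rank one operator given by
\[
h_k^pv=\mu_k(v)\,x_k^p\quad(v\in V),\qquad
h_k^pf=-f(x_k^p)\,\mu_k\quad(f\in V^*).
\]
It kills $x_l^p$ and $\mu_l$ for all $l>n$, and it acts as zero on $X_s$ for
$s\ge0$. So in each term of $h_{n+1}^p\cdots h_r^p\,t^p$, the operator $h_k^p$
either replaces $z_k$ by $x_k^p$, or replaces some $x_i^p$ with $w_i=-1$ by
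$-x_i^p(x_k^p)\mu_k$.

If the first alternative holds for every $k$, the term is
$x_1^p\otimes\cdots\otimes x_r^p$. Every other term is obtained from this
tensor, up to sign, by one or more contractions followed by insertion of the
vectors $\mu_k$ and $z_k$, which do not depend on $p$. All contractions of $x$
vanish, so these terms cancel in the sum over $p$. Hence
$x=\sum_p h_{n+1}^p\cdots h_r^p\,t^p\in Uz$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr.ss}]
For each word $w$ fix an $S_w$-equivariant linear projection
$\pi_w:X_w\to L_w$. The tensors $\sigma z$ in the preceding proof are linearly
independent, so $L_w$ contains the regular representation of $S_w$.

Decompose $L_u=\bigoplus_\rho\rho\otimes L_{u,\rho}$, where $\rho$ runs over
the irreducible representations of $S_u$. Let
$R=\prod_\rho\End_\bK(L_{u,\rho})$. For $\psi\in R$, Lemma~\ref{le.dense}
applied to $\psi\pi_u$ shows that $\psi$ agrees with an element of $U$ on any
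finite subset of $L_u$. Hence the modules $L_{u,\rho}$ are simple, and $L_u$
is semisimple. Moreover, every endomorphism of the module $L_u$ commutes with
$R$, and so belongs to $\prod_\rho\End_\bK(\rho)=\bK S_u$.

Next, any nonzero $y\in X_w$ has nonzero image under some equivariant map
$X_w\to L_w$. By Lemma~\ref{le.dense}, $L_w$ therefore meets every nonzero
submodule of $X_w$. Given a nonzero morphism $f:L_u\to X_w$, we can thus find
$x\in L_u$ with $0\ne f(x)\in L_w$. If a letter occurred more often in $w$
than in $u$, the lemma applied to $\pi_w$ would give $\theta$ fixing $f(x)$ and
killing $x$. If a letter occurred more often in $u$ than in $w$, the lemma
applied to $\pi_u$ would give $\theta$ fixing $x$ and killing $f(x)$. Both are
impossible, so after permuting factors we may assume that $w=u$.

Finally, for any $x\in L_u$ choose $\theta$ that agrees with $\pi_u$ on $x$ and
$f(x)$. Then $f(x)=f(\theta x)=\theta f(x)\in L_u$. So $f$ is an endomorphism
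of $L_u$, and lies in $\bK S_u$.
\end{proof}

\subsection{Injective objects}

\begin{theorem}\label{th.key}
Let $X\in\cP$.
\begin{enumerate}[(a)]
\item Every morphism from a submodule of $X$ to a module $X_w$ is diagrammatic.
\item Every submodule of $X$ is closed.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Suppose not. By Lemma~\ref{le.dcc} we can choose a nondiagrammatic
$f:N\to X_w$ with $\ol N$ minimal. We may assume that $N$ is finitely
generated. Indeed, for finitely generated $P\subseteq N$, let $H_P$ be the set
of diagrammatic maps $X\to X_w$ that agree with $f$ on $P$. These are affine
subspaces of a finite-dimensional space, and $H_{P+P'}=H_P\cap H_{P'}$. If none
were empty, one of least dimension would lie in all the others, and its
elements would extend $f$. So we can replace $N$ by a $P$ with
$H_P=\varnothing$.

Take $d:X\to X_u$ as in Lemma~\ref{le.reach}. By \eqref{eq.drop} and
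minimality, $f$ agrees on $N\cap\ker d$ with a diagrammatic map $e$. Thus
$f-e=hd$ on $N$, for some $h:dN\to X_w$. By Proposition~\ref{pr.ss}, $dN$ is a
direct summand of $L_u$ and $h$ is diagrammatic. Then so is $f=e+hd$, a
contradiction.

(b) Suppose that $N\ne\ol N$. Among the finitely generated submodules
$P\subseteq\ol N$ not contained in $N$, choose one with $\ol P$ minimal. Take
$d:X\to X_u$ with $0\ne dP\subseteq L_u$. By \eqref{eq.drop} and minimality,
every cyclic submodule of $P\cap\ker d$ lies in $N$. Hence $(P+N)/N$ is a
nonzero quotient of $dP$, and it embeds in $L_u$ by semisimplicity. By (a), the
resulting map $P+N\to X_u$ extends to a diagrammatic map on $X$. Its kernel is
closed and contains $N$ but not $P$. This contradicts $P\subseteq\ol N$.
\end{proof}

\begin{corollary}\label{cor.inj}
Every object of $\bT_\alpha$ embeds in an object of $\cP$, the objects of $\cP$
are injective in $\bT_\alpha$, and the diagrams $u\to w$ form a basis of
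$\Hom_\fg(X_u,X_w)$.
\end{corollary}

\begin{proof}
An object of $\bT_\alpha$ has the form $N'/N$ with
$N\subseteq N'\subseteq X\in\cP$. By Theorem~\ref{th.key}(b), $N$ is the kernel
of a morphism $X\to Y$ in $\cP$, so $N'/N$ embeds in $Y$. Given $Z'\subseteq Z$
in $\bT_\alpha$, embed $Z$ in some $X\in\cP$. By Theorem~\ref{th.key}(a), any
morphism $Z'\to X_w$ extends to $X$, and hence to $Z$. The last assertion
follows from Theorem~\ref{th.key}(a) and Lemma~\ref{le.indep}.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{pr.ss} shows that $L_w$ is the socle of $X_w$.
Taking words of length one, we see that \eqref{eq.filt} is the transfinite
socle filtration of $V^*$. By Corollary~\ref{cor.inj}, the simple objects of
$\bT_\alpha$ are the $L_{w,\rho}$, with $w$ taken up to permutation, and the
injective hull of $L_{w,\rho}$ is $\Hom_{S_w}(\rho,X_w)$. These are the modules
listed in \cite[Proposition 4.2 and Theorem 4.12]{CP2}.
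\end{remark}

\section{Universality}\label{se.univ}

\begin{convention}
As in \cite{CP2}, a \emph{tensor category} is a $\bK$-linear abelian symmetric
monoidal category whose tensor product is exact in each variable. A
\emph{tensor functor} is a $\bK$-linear strong symmetric monoidal functor. A
tensor category \emph{has coproducts} if all direct sums exist in it and commute
with the tensor product.
\end{convention}

\begin{theorem}[{\cite[Theorems 5.2 and 5.3]{CP2}}]\label{th.univ}
Let $\cD$ be a tensor category, $\mathbf q:A\otimes B\to\one$ a morphism in
$\cD$, and
\[
A_0\subseteq A_1\subseteq\cdots\subseteq A_a\subseteq A
\]
a chain of subobjects indexed by the ordinals $s\le a$. Put $\alpha=\aleph_a$.
\begin{enumerate}[(a)]
\item There is a left exact tensor functor $\cF:\bT_\alpha\to\cD$, unique up to
tensor natural isomorphism, that takes $\mathbf p:V^*\otimes V\to\bK$ to
$\mathbf q:A\otimes B\to\one$ and the socle filtration of $V^*$ to the given
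filtration of $A$.
\item If $a=t$ is an integer and $\cD$ has coproducts, then $\cF$ extends to a
left exact, coproduct-preserving tensor functor $\ol\bT_{\aleph_t}\to\cD$,
uniquely up to tensor natural isomorphism.
\end{enumerate}
\end{theorem}

Taking one filtration to the other means taking each sequence
$W_s\to V^*\to V^*/W_s$ to the sequence $A_s\to A\to A/A_s$. This is also the
meaning used in the proof of \cite[Theorem 5.3]{CP2}; see
Remark~\ref{re.quot}. In (b), as in (a), uniqueness is understood among left
exact functors.

We need two formal lemmas. The first is standard.

\begin{lemma}\label{le.ext}
Let $\cC$ and $\cD$ be tensor categories. Let $\cJ\subseteq\cC$ be a full
subcategory of injective objects that contains $\one$ and is closed under
$\oplus$ and $\otimes$, and suppose that every object of $\cC$ embeds in an
object of $\cJ$. Then restriction is an equivalence from left exact tensor
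functors $\cC\to\cD$ to tensor functors $\cJ\to\cD$.
\end{lemma}

\begin{proof}
For each $N\in\cC$ choose an exact sequence $0\to N\to J^0\to J^1$ with
$J^i\in\cJ$. A linear functor $\cF:\cJ\to\cD$ extends to the left exact functor
$N\mapsto\ker(\cF J^0\to\cF J^1)$, by the usual construction of the zeroth
right derived functor. The same sequences show that a natural transformation
between the restrictions of two left exact functors extends uniquely to $\cC$.

Applied one variable at a time, the last statement also holds for functors of
several variables that are left exact in each. Tensor products are exact, so
$\cF(-)\otimes\cF(-)$ and $\cF(-\otimes-)$ are such functors. A tensor
structure on $\cF|_\cJ$ therefore extends uniquely to $\cC$. The axioms for a
tensor functor, and for a tensor natural transformation, are equalities of
natural transformations between functors of this kind. They hold on $\cC$
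because they hold on $\cJ$.
\end{proof}

\begin{lemma}\label{le.ab4}
In a tensor category with coproducts, direct sums are exact.
\end{lemma}

\begin{proof}
Direct sums are always right exact, so it suffices to consider monomorphisms
$C_i\to D_i$, $i\in I$. Let $C$ be the image of $\bigoplus C_i$ in
$D=\bigoplus D_i$. The inclusion $D_i\to D$ and the projection $D\to D_i$
exhibit the arrow $C_i\to D_i$ as a retract of $C\to D$. Hence
$\bigoplus C_i\to\bigoplus D_i$ is a retract of $C^{\oplus I}\to D^{\oplus I}$.
The latter is a monomorphism, being the tensor product of $C\to D$ with
$\one^{\oplus I}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.univ}]
(a) Put $C_\circ=B$, $C_{-1}=A$, and $C_s=A/A_s$ for $0\le s\le a$. For a word
$w$ put $C_w=\bigotimes_i C_{w_i}$. A diagram $u\to w$ defines a morphism
$C_u\to C_w$ by means of $\mathbf q$, the quotient maps and the symmetry of
$\cD$. By the coherence theorem \cite[Chapter XI]{Mac} and the naturality of the
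symmetry, this assignment respects composition and tensor products. Since
diagrams form bases of the Hom-spaces (Corollary~\ref{cor.inj}), we obtain a
tensor functor $\cP\to\cD$ with $X_w\mapsto C_w$. By Corollary~\ref{cor.inj}
and Lemma~\ref{le.ext}, it extends to a left exact tensor functor $\cF$ on
$\bT_\alpha$. Left exactness gives $\cF(W_s)=\ker(A\to A/A_s)=A_s$.

If $\cG$ is another such functor, its tensor structure gives isomorphisms
$C_w\to\cG(X_w)$ compatible with tensor products. They commute with
permutations, contractions and quotient maps, and hence with all diagrams. So
$\cF\cong\cG$ as tensor functors on $\cP$, and by Lemma~\ref{le.ext} also on
$\bT_\alpha$.

(b) There are now finitely many letters, so $\bigoplus_w\Hom_\fg(X,X_w)$ is
finite dimensional for each $X\in\cP$. By Theorem~\ref{th.key}(b), a submodule of
$X$ is determined by its annihilator in this space. Hence all objects of
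$\bT_{\aleph_t}$ have finite length.

Let $\cJ\subset\ol\bT_{\aleph_t}$ consist of arbitrary direct sums of modules
$X_w$. We check the hypotheses of Lemma~\ref{le.ext}. Let $Z'\subseteq Z$ be
objects of $\ol\bT_{\aleph_t}$, and let $f:Z'\to J$ with $J\in\cJ$. If
$N\subseteq Z$ belongs to $\bT_{\aleph_t}$, then $f(Z'\cap N)$ lies in a finite
subsum of $J$. By Corollary~\ref{cor.inj}, $f$ extends to $Z'+N$. Zorn's lemma
now shows that $J$ is injective. Further, the socle of $Z$ is essential and
embeds in an object of $\cJ$, so $Z$ embeds there as well.

A morphism from $X_w$ to an object of $\cJ$ factors through a finite subsum.
Consequently $\bigoplus_i X_{w^i}\mapsto\bigoplus_i C_{w^i}$ defines a
coproduct-preserving tensor functor on $\cJ$, and up to tensor natural
isomorphism it is the only one that extends $\cF|_\cP$. By Lemma~\ref{le.ext} it
has a unique left exact tensor extension $\ol\cF$ to $\ol\bT_{\aleph_t}$, which
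restricts to $\cF$ on $\bT_{\aleph_t}$. Finally, a direct sum of exact sequences
$0\to Z_i\to J_i^0\to J_i^1$ with $J_i^0,J_i^1\in\cJ$ is again such a sequence.
So Lemma~\ref{le.ab4} gives $\ol\cF(\bigoplus Z_i)=\bigoplus\ol\cF(Z_i)$.
\end{proof}

\section{Complements}\label{se.compl}

We first explain two features of the statement of Theorem~\ref{th.univ}.

\begin{remark}\label{re.quot}
Uniqueness in (a) requires that the images of the quotients $V^*/W_s$ be
prescribed. Indeed, the construction of $\cF$ uses only $\mathbf q$ and a
compatible system of morphisms $C_r\to C_s$, $r\le s$. Replacing $C_a=A/A_a$ by
$(A/A_a)\oplus\one$ gives a second left exact tensor functor, with the same
values on $\mathbf p$ and on all inclusions $W_s\subset V^*$. If $\cD$ is the
category of finite-dimensional vector spaces, the two functors are not
isomorphic.
\end{remark}

\begin{example}
Part (b) is false with $\ol\bT_\alpha$ in place of $\ol\bT_{\aleph_t}$ whenever
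$a\ge\omega$. Let $\cD$ be the category of vector spaces, let $A$ have a basis
$\{e_r\}_{0\le r\le a+1}$, and let $A_s$ be spanned by the $e_r$ with $r\le s$.
The pairing can be arbitrary. Since $W_\omega=\bigcup_{n<\omega}W_n$, the
quotient maps assemble into a morphism
\[
W_\omega\longrightarrow\bigoplus_{0\le n<\omega}V^*/W_n
\]
in $\ol\bT_\alpha$. A coproduct-preserving extension of $\cF$ would take it to a
map $A_\omega\to\bigoplus_n A/A_n$ whose components are the natural ones. No such
map exists, because $e_\omega$ has nonzero image in every $A/A_n$.
\end{example}

The obstruction here is the jump of the filtration at a limit ordinal. Without
such jumps there is a version of (b) for every $\alpha$.

\begin{proposition}
In the setting of Theorem~\ref{th.univ}(a), suppose that $\cD$ has coproducts and
exact filtered colimits, and that $A_s=\sum_{r<s}A_r$ for all limit ordinals
$s\le a$. Then, up to isomorphism, $\cF$ has a unique extension to
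$\ol\bT_\alpha$ that takes directed unions to colimits. This extension is a left
exact, coproduct-preserving tensor functor.
\end{proposition}

\begin{proof}
We first show that $\cF$ itself takes directed unions to colimits. Put
$A_{a+1}=A$. For a finite set $S$ of letters other than $\circ$, put
$A_s^S=\sum_{r\in S,\,r<s}A_{r+1}$. Let $\cF^S$ be the functor that
Theorem~\ref{th.univ}(a) attaches to $A^S_{a+1}$, its subobjects $A_s^S$, and the
restriction of $\mathbf q$. The hypothesis gives $\varinjlim_S A_s^S=A_s$. Hence
$\varinjlim_S\cF^S=\cF$ on $\cP$, and by left exactness also on $\bT_\alpha$.

Let $N\subseteq X\in\cP$ be the directed union of submodules $N_j$. By
Theorem~\ref{th.key}(b), $\cF^S(N)$ is the joint kernel of the maps $\cF^S(d)$,
where $d:X\to X_w$ vanishes on $N$. It suffices here to use words with letters in
$S\cup\{\circ\}$. Indeed, $\cF^S(X_s)\to\cF^S(X_r)$ is an isomorphism if $r$ is the
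least element of $S$ with $r\ge s$, and $\cF^S(X_s)=0$ if there is no such
element. For these words the maps $X\to X_w$ span a finite-dimensional space, in
which $N$ and $N_j$ have the same annihilator for large $j$. Thus
$\cF^S(N)=\cF^S(N_j)$ for large $j$. Exchanging colimits gives
$\cF(N)=\varinjlim_j\cF(N_j)$.

The extension must be given by $\ol\cF(Z)=\varinjlim\cF(N)$, where $N$ runs over
the submodules of $Z$ that belong to $\bT_\alpha$. If $Z=\bigcup Z_j$ is a
directed union, then
\[
\ol\cF(Z)=\varinjlim_N\varinjlim_j\cF(N\cap Z_j)=\varinjlim_j\ol\cF(Z_j).
\]
In particular $\ol\cF$ preserves coproducts. It is a tensor functor because
$Z\otimes Z'$ is the directed union of the modules $N\otimes N'$. It is left exact
because, for $f:Z\to Z'$, we can pass to the colimit in the exact sequences
$0\to\cF(N\cap\ker f)\to\cF(N)\to\cF(N')$ with $f(N)\subseteq N'$.
\end{proof}

\begin{thebibliography}{DPS}

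\bibitem[Chi]{Chi}
A.~Chirvasitu, \emph{Three results on representations of Mackey Lie algebras},
in: Developments and Retrospectives in Lie Theory, Dev. Math. 38, Springer, 2014,
99--109; arXiv:1403.2481.

\bibitem[CP1]{CP1}
A.~Chirvasitu and I.~Penkov, \emph{Ordered tensor categories and representations
of the Mackey Lie algebra of infinite matrices}, arXiv:1512.08157.

\bibitem[CP2]{CP2}
A.~Chirvasitu and I.~Penkov, \emph{Representation categories of Mackey Lie algebras
as universal monoidal categories}, arXiv:1710.00976.

\bibitem[CP3]{CP3}
A.~Chirvasitu and I.~Penkov, \emph{Universal tensor categories generated by dual
pairs}, arXiv:2008.11179.

\bibitem[DPS]{DPS}
E.~Dan-Cohen, I.~Penkov and V.~Serganova, \emph{A Koszul category of
representations of finitary Lie algebras}, Adv. Math. 289 (2016), 250--278.

\bibitem[Mac]{Mac}
S.~Mac Lane, \emph{Categories for the Working Mathematician}, 2nd ed., Springer,
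1998.

\bibitem[PSe]{PSe}
I.~Penkov and V.~Serganova, \emph{Tensor representations of Mackey Lie algebras and
their dense subalgebras}, in: Developments and Retrospectives in Lie Theory,
Dev. Math. 38, Springer, 2014, 291--330; arXiv:1311.5217.

\bibitem[PSt]{PSt}
I.~Penkov and K.~Styrkas, \emph{Tensor representations of classical locally finite
Lie algebras}, in: Developments and Trends in Infinite-Dimensional Lie Theory,
Progr. Math. 288, Birkh\"auser, 2011, 127--150.

\bibitem[PT]{PT}
I.~Penkov and V.~Tsanov, \emph{Representations of large Mackey Lie algebras and
universal tensor categories}, arXiv:2309.02522.

\bibitem[SS1]{SS1}
S.~V Sam and A.~Snowden, \emph{Stability patterns in representation theory},
Forum Math. Sigma 3 (2015), e11; arXiv:1302.5859.

\bibitem[SS2]{SS2}
S.~V Sam and A.~Snowden, \emph{Gr\"obner methods for representations of
combinatorial categories}, J. Amer. Math. Soc. 30 (2017), 159--203;
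arXiv:1409.1670.

\bibitem[Yu]{Yu}
T.~Yu, \emph{Polynomial functors on flags}, arXiv:2402.10648.

\end{thebibliography}

\end{document}
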